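\documentclass[10pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}

\title{Two exact results on the no-three-in-line problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Can a grid with $n$ rows hold $2n$ points with no three on a line? For large square grids, a counting heuristic of Guy and Kelly says that it cannot. We prove that it can in two neighbouring settings.

First, we solve the no-three-in-line problem for square grids over the ring $\FF_2[t]$: the maximum is exactly $2n$ for every side length $n=2^d\ge32$. The Guy--Kelly heuristic predicts about $1.665n$ for this ring, so it fails there.

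Second, over the integers, we show that the maximum is exactly $2n$ for every large grid with $n$ rows and at least $1.82n$ columns. The classical algebraic construction needs about $2n$ columns.
\end{abstract}

\maketitle

\section{Introduction}

Dudeney's \emph{no-three-in-line} problem~\cite{Dud} is to find the largest subset of the $n\times n$ grid containing no three collinear points. Such a set meets every row at most twice, and the main question is whether the resulting bound $2n$ is attained for large $n$ (see \cite[Problem 72]{Green}). The heuristic of Guy and Kelly~\cite{GK}, in its corrected form, predicts that it is not, and that the maximum is $(\pi/\sqrt3+o(1))n\approx1.814n$.

For fifty years the best construction was that of Hall, Jackson, Sudbery and Wild~\cite{HJSW}, who obtained $(1.5-o(1))n$ points from a hyperbola modulo a prime. Prellberg~\cite{Pre} recently proved the bound $1.505n$ using a random process and a computer calculation, and he records announcements of bounds up to $1.545n$. If one allows $k\ge3$ points on a line, then Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham~\cite{GGGKKP} showed that the trivial bound $kn$ is exact for large $n$. Their proof uses the convergence of a sum over directions, which diverges when $k=2$.

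In this paper we prove two exact results for $k=2$. We do not settle the problem for the square integer grid, and we do not improve its known bounds.

Our first result concerns the square grid when $\mathbb Z$ is replaced by $\FF_2[t]$. Let
\[
G_d=\{(f,g)\in\FF_2[t]^2:\deg f,\deg g<d\}.
\]
This is an $n\times n$ grid, with $n=2^d$, in the affine plane over the field $\FF_2(t)$.

\begin{theorem}\label{thm:poly}
Let $d\ge1$ with $d\ne4$, and let $n=2^d$. The largest subset of $G_d$ with no three collinear points has size exactly $2n$.
\end{theorem}

We make no claim about $d=4$.

\begin{remark}
The grid $G_d$ has the same kind of statistics as $[n]^2$. For $1\le j<d$ there are $\frac32\cdot4^j$ primitive directions of degree $j$, and each line in such a direction that meets the grid contains $n/2^j$ grid points. So there are $(\frac14+o(1))n^4\log_2n$ collinear triples, and a random set of $cn$ points contains about $\frac14c^3n\log_2n$ of them. The Guy--Kelly heuristic treats these triples as independent. As there are $\exp((c+o(1))n\log n)$ sets of size $cn$, it predicts that the maximum is $(2\sqrt{\log2}+o(1))n\approx1.665n$. Theorem~\ref{thm:poly} refutes this prediction. In particular, a proof that $2n$ is unattainable in $[n]^2$ must use a property of $\mathbb Z$ that $\FF_2[t]$ lacks.
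\end{remark}

\subsection{Rectangular integer grids}
If $p>n$ is prime, the solutions of $xy\equiv1\pmod p$ in $[2p]\times[n]$ form a no-three-in-line set of size $2n$ (compare \cite{HJSW}). So the trivial bound is exact for large grids of any fixed aspect ratio greater than $2$. We know of no earlier exact result for a fixed aspect ratio between $1$ and $2$. Put
\[
r_0=\frac{\pi^2}{24}+\Big(\frac{24}{\pi^2}-\frac{\pi^2}{24}\Big)\log2=1.8117\ldots
\]

\begin{theorem}\label{thm:rect}
Fix $r>r_0$, let $n$ be sufficiently large in terms of $r$, and let $N\ge rn$. The largest subset of $[N]\times[n]$ with no three points on a Euclidean line has size exactly $2n$. Moreover, there are at least $n^{cn}$ such subsets of size $2n$, where $c=c(r)>0$.
\end{theorem}

\subsection{Proof ideas}

\textbf{A congruence modulo a square.} For Theorem~\ref{thm:poly}, we work modulo $P^2$, where $P$ is irreducible of degree about $d/2$. We keep the points whose derivative modulo $P$ is a fixed quadratic function of their value modulo $P$. Sets of this kind, built from irreducible cubics, were used by Honold and Kiermaier~\cite{HK} to construct arcs over rings of dual numbers in odd characteristic. In characteristic two the set is a linear space. Our key observation is that modulo $P^2$ it meets every row, column \emph{and diagonal} only once. The hyperbola has this property for rows and columns only, which is why one lift in four is discarded in \cite{HJSW}. Here all four lifts can be kept.

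\textbf{A random process that never misses a row.} For Theorem~\ref{thm:rect}, we give each row two lists of candidate points and choose one point from every list, moving from left to right. Candidates carry weights that compensate for the risk of being blocked. The weights, the quantities in (C2)--(C4) below and the product estimate (Lemma~\ref{lem:product}) are adapted from Prellberg~\cite{Pre}, who credits parts of the method to the announcements cited there. Those include constructions described as square-root wavefronts.

Combined with the profile in Section~\ref{sec:lists}, the criterion in \cite{Pre} would give $2n-o(n)$ points. To remove the error term, we use moments of order larger than $\log n$ to show that no candidate has to be discarded for being too heavy, and we prove that every list keeps almost all of its total weight.

\subsection{Organisation of the paper}
Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}. Section~\ref{sec:process} gives a general criterion for choosing a no-three-in-line set from lists. Section~\ref{sec:lists} constructs suitable lists and deduces Theorem~\ref{thm:rect}.

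\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$, and $\log$ is the natural logarithm. An event is \emph{negligible} if its probability is $O(n^{-A})$ for every fixed $A$. Implicit constants may depend on the parameters that are fixed before $n$.

\section{Polynomial grids}\label{sec:poly}

We look for an $\FF_2$-subspace $S\subseteq G_d$ of dimension $d+1$ that has at most two points on every line through the origin. (This is an analogue of the scattered subspaces of \cite{BL}.) By translation, such an $S$ has at most two points on every line.

Call $D\in\FF_2[t]^2$ \emph{primitive} if its coordinates are coprime, and let $\deg D$ be the larger of their degrees. The points of $G_d$ on the line spanned by a primitive $D$ are the $aD$ with $a\in\FF_2[t]$ and $\deg a<d-\deg D$.

\subsection{The congruence}
Let $P\in\FF_2[t]$ be irreducible of degree $e\ge1$. Let $\KK=\FF_2[t]/(P)$, and denote reduction modulo $P$ by a bar. Since $P\nmid P'$, the map $a\mapsto(\bar a,\overline{a'})$ has kernel $(P^2)$. It therefore induces a bijection $\FF_2[t]/(P^2)\to\KK^2$.

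Choose a cubic form $C(x,y)=c_0x^3+c_1x^2y+c_2xy^2+c_3y^3$ over $\KK$ with no zero in $\KK^2\setminus\{0\}$, and put
\[
\phi(x,y)=(c_1x^2+c_3y^2,\;c_0x^2+c_2y^2).
\]
Then $\phi$ is additive, $\phi(az)=a^2\phi(z)$, and $\det(z,\phi(z))=C(z)$. Define
\[
\Gamma=\{Z\in\FF_2[t]^2:\overline{Z'}=\phi(\bar Z)\}.
\]
This is an $\FF_2$-subspace, and an element $Z$ of $\Gamma$ has $\bar Z=0$ exactly when $P^2\mid Z$. If $d\ge2e$, then $\Gamma\cap G_d$ has dimension $2d-2e$.

\begin{lemma}\label{lem:line}
Let $D$ be primitive, and let $w=\overline{\det(D,D')}$. If $w=0$, then $aD\in\Gamma$ if and only if $P^2\mid a$. If $w\ne0$, then there is exactly one further class of $a$ modulo $P^2$ with $aD\in\Gamma$, and it has $\bar a=w/C(\bar D)$.
\end{lemma}

\begin{proof}
We have $\bar D\ne0$, and $aD\in\Gamma$ means that
\[
\overline{a'}\,\bar D=\bar a\,\overline{D'}+\bar a^2\phi(\bar D).
\]
Given $\bar a$, this has a solution $\overline{a'}$ if and only if the right side is parallel to $\bar D$, and the solution is then unique. Taking the determinant with $\bar D$, the condition is $\bar aw=\bar a^2C(\bar D)$. Since $C(\bar D)\neq0$, the lemma follows.
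\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
The rows give the upper bound. For $d=1$ we take the whole grid.

\textbf{Odd $d$.} Let $d=2e+1$ with $e\ge1$, and let $S=\Gamma\cap G_d$, which has dimension $d+1$. Consider a primitive $D$. If $\deg D=0$, then $w=0$, so the only points of $S$ on its line are $0$ and $P^2D$. If $\deg D\ge1$, then $aD\in G_d$ forces $\deg a<2e$. Each of the at most two classes in Lemma~\ref{lem:line} then gives at most one point, as required.

\textbf{Even $d$.} Define a linear functional on $G_2$ by $\lambda_0(f_0+f_1t,\,g_0+g_1t)=f_1+g_0$. The only lines through the origin with more than two points of $G_2$ are the three of degree $0$. Each has four points, and $\lambda_0$ vanishes identically on none of them. So $\ker\lambda_0$ settles $d=2$.

Now let $d=2e+2$ with $e\ge2$. The space $H=\Gamma\cap G_d$ has dimension $d+2$, and the kernel of $Z\mapsto\bar Z$ on $H$ is $P^2G_2$. The primitive vectors of degree $1$ are the six ordered pairs of distinct elements of $\{1,t,t+1\}$, and all have $w=1$. By Lemma~\ref{lem:line}, the lines through the origin with more than two points of $H$ meet $H$ in the following sets:
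\begin{itemize}
\item $\{0,1,t,t+1\}\cdot P^2D$, when $\deg D=0$;
\item $\{0,\,P^2D,\,Z_D,\,Z_D+P^2D\}$ with $\bar Z_D=\bar D/C(\bar D)$, when $\deg D=1$.
\end{itemize}
It suffices to find a linear functional $\lambda$ on $H$ that vanishes identically on none of these nine sets, since we may then take $S=\ker\lambda$.

Put $\lambda(P^2Z)=\lambda_0(Z)$ for $Z\in G_2$. This deals with every direction except
\[
D_1=(t,1),\qquad D_2=(t+1,1),\qquad D_3=(1,t),\qquad D_4=(t,t+1).
\]
Write $Z_i=Z_{D_i}$. We choose $C$ so that $\lambda$ extends to $H$ with $\lambda(Z_i)=1$ for all four $i$.

Suppose that $e\ge3$, and let $Q=2^e$. It is enough to make the four vectors $\bar D_i/C(\bar D_i)$ linearly independent over $\FF_2$. The determinants $\det(D_i,D_j)$, $i\ne j$, are nonzero of degree at most $2$, so no two $\bar D_i$ are parallel. Hence a cubic form is determined by the four values $C(\bar D_i)$, and any relation has three or four terms. A given three-term relation determines three of these values up to a common scalar, so it holds for at most $Q^2$ forms. The four-term relation confines $(1/C(\bar D_i))_{i\le4}$ to a two-dimensional subspace of $\KK^4$, so it also holds for at most $Q^2$ forms. There are $(Q^3-Q)/3$ monic irreducible cubics over $\KK$, so the number of admissible forms is $(Q-1)(Q^3-Q)/3$. This exceeds $5Q^2$, and a suitable $C$ exists.

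Finally, suppose that $e=2$. Take $P=t^2+t+1$ and $C=x^3+\bar ty^3$, so that $\phi(x,y)=(\bar ty^2,x^2)$. Substitution shows that we may take
\[
Z_2=tD_2,\qquad Z_3=(t^3+t^2)D_3,\qquad Z_4=(t^2+1)D_4.
\]
Their sum is $P^2\cdot(0,1)$, on which $\lambda$ equals $1$. Their reductions are the three nonzero vectors on a line in $\KK^2$, and this line does not contain $\bar Z_1$. So this is the only relation among the $Z_i$ modulo $P^2G_2$, and it is consistent with $\lambda(Z_i)=1$ for all $i$. \qed

\section{Choosing points from lists}\label{sec:process}

From now on we work in $G=[2n]\times[n]$, and a \emph{line} is a Euclidean line containing at least two points of $G$. Its \emph{height} $h(L)$ is the sup-norm of its primitive direction vector. We write $L(u,v)$ for the line through $u$ and $v$, and $h(u,v)$ for its height. A line of height $h$ has at most $4n/h$ points of $G$, and at most $4h$ such lines pass through a given point. This gives the following.

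\begin{fact}\label{fact}
Any $s$ distinct lines through a point satisfy $\sum1/h(L)=O(\sqrt s)$. Also, $\sum_{u\in G\setminus\{v\}}1/h(u,v)=O(n\log n)$ for every $v\in G$.
\end{fact}

Let $V_1,\dots,V_T$ be disjoint subsets of $G$, called \emph{lists}. Their elements are called \emph{sites}. For $u\in V_s$, put $t(u)=s$ and $\mu_u=1/|V_s|$. For a site $v$, let $\mathcal P_v$ be the set of pairs of sites $(x,u)$ such that $t(x)<t(u)<t(v)$ and $x,u,v$ lie on a non-horizontal line.

\begin{proposition}\label{prop}
Fix $\gamma,\delta\in(0,1)$, and let $n$ be sufficiently large. Suppose that each list lies in a row and has size at least $\gamma n$, and that each row contains at most two lists. Suppose also that
\begin{enumerate}
\item[(a)] $\sum_{u\in L}\mu_u\le2-\delta$ for every non-horizontal line $L$;
\item[(b)] $\sum_{(x,u)\in\mathcal P_v}\mu_x\mu_u\le(1-\delta)\log n$ for every site $v$.
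\end{enumerate}
Then there are $n^{\Omega(T)}$ ways to choose one site from each list so that no three are collinear.
\end{proposition}

The rest of this section proves this proposition. Put
\[
\varepsilon=\delta/10,\qquad\ell=\log n,\qquad m_u=(1+\varepsilon)\mu_u,\qquad\beta=2n^{-\varepsilon}/\gamma,\qquad\theta=2n^{-\varepsilon/2}.
\]
The \emph{mass} $m(A)$ of a set $A$ is the sum of $m_u$ over its sites. Every line has mass $O(1/h(L))$, and every non-horizontal line has mass at most $2-8\varepsilon$. Moreover,
\begin{equation}\label{eq:R}
\sum_{(x,u)\in\mathcal P_v}m_xm_u\le(1-8\varepsilon)\ell.
\end{equation}

\subsection{The random process}
Fix a constant $h_0\ge1$ such that all lines of height greater than $h_0$ have mass at most $1/2$. Call these lines \emph{light} and the others \emph{heavy}. The sites on each light line form one \emph{block}. Split the sites on each non-horizontal heavy line into two blocks of mass at most $1-\varepsilon$, which is possible since $m_u=O(1/n)$. Rows give no blocks, so a block meets each list at most once.

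A block is \emph{armed} if it comes from a heavy line or already contains a chosen site. Each block $B$ has a factor $F_B(t)$, with $F_B(0)=1$. The \emph{weight} of a site $v$ at time $t$ is
\[
W_v(t)=\prod_{B\ni v}F_B\big(\min(t,t(v)-1)\big).
\]
Let $W_v^B(t)$ be the same product without the factor of $B$.

In step $t$, we choose one site of $V_t$, taking $u$ with probability $p_u$ proportional to $W_u(t-1)$. Let $X_u$ be the indicator that $u$ is chosen. If a block $B$ was armed before this step and contains a site $u\in V_t$, we set
\[
F_B(t)=F_B(t-1)\,\frac{1-X_u}{1-p_u}.
\]
The other factors do not change. Choosing a site in an armed block gives all its later sites weight zero. So no line ever receives three chosen sites.

For distinct $u,v\in G$, let $\chi_t(u,v)$ be the indicator that $L(u,v)$ is heavy, or contains a site other than $u,v$ that has been chosen by time $t$. We perform step $t+1$ only if the following conditions hold.
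\begin{enumerate}
\item[(C1)] $\sum_{v\in V_s}m_vW_v(t)\ge1$ for every $s>t$.
\item[(C2)] $\sum_{v\in B}m_vW^B_v(t)\le m(B)+\ell^{-3}$ for every block $B$.
\item[(C3)] $Q_{vw}(t):=\sum_{u\notin L(v,w)}m_uW_u(t)\chi_t(u,v)\chi_t(u,w)\le n^{-\varepsilon/2}$ for all distinct $v,w\in G$.
\item[(C4)] $I_v(t):=\sum_{(x,u)\in\mathcal P_v,\;t(x)\le t}X_xm_uW_u(t)\le(1-2\varepsilon)\ell$ for every site $v$.
\end{enumerate}
If one of them fails, the process \emph{stops}: nothing more is chosen and all factors keep their values. By (C1), in every step that is performed we have $p_u\le m_uW_u(t(u)-1)$.

For a block $B$ on a line $L$, put $\Lambda_B=(1-m(B)-\ell^{-3})^{-1}=\exp(O(1/h(L)+\ell^{-3}))$.

\begin{lemma}\label{lem:det}
At all times, $F_B\le\Lambda_B$ for every block $B$, and every subproduct of the product defining $W_v$ is at most $n^{1-\varepsilon}$. In particular, $m_vW_v$, $m_vW_v^B$ and $p_v$ are at most $\beta$.
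\end{lemma}

\begin{proof}
We use induction. Suppose that step $t+1$ is performed. As long as $F_B$ stays nonzero, an update at $u$ decreases $1/F_B$ by $p_u/F_B\le m_uW_u^B$. By (C2) at time $t$, these decreases total at most $m(B)+\ell^{-3}$. This proves the first claim.

The blocks of heavy lines through $v$ therefore contribute $O(1)$ to any subproduct. The other blocks contribute at most $\prod(1-p_u)^{-1}$, taken over sites $u$ with $t(u)\le t+1$ such that $(x,u)\in\mathcal P_v$ for some chosen $x$. Since $p_u\le\beta$, this is at most $\exp((1+2\beta)I_v(t))=O(n^{1-2\varepsilon})$.
\end{proof}

We also record a consequence of (C3). If step $t$ is performed, $t(x)\ge t$ and $s\ge t$, then
\begin{equation}\label{eq:jump}
\sum\big\{m_uW_u(t-1):u\in V_s\setminus\{x\}\text{ shares with $x$ a block armed at time }t-1\big\}\le\theta.
\end{equation}
Indeed, the sum is empty if $x$ is in the row of $V_s$. Otherwise, since rows are heavy, it is at most $Q_{xw}(t-1)+\beta$ for any $w\in V_s$.

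\subsection{A product estimate}
For a set $U$ of sites, put $\Lambda(U)=\prod_{B:\,|B\cap U|\ge2}\Lambda_B^{|B\cap U|}$.

\begin{lemma}\label{lem:product}
Let $U$ be a set of at most $\ell^5$ sites.
\begin{enumerate}
\item[(a)] For each $v\in U$, let $\xi_v$ be either $X_v$, or $m_vW_v(\sigma_v)$ for some stopping time $\sigma_v\le T$. Then $\EE\prod_{v\in U}\xi_v\le2\Lambda(U)\prod_{v\in U}m_v$.
\item[(b)] If $U$ is contained in a block $B$, then $\EE\prod_{v\in U}W_v^B(t)\le2$ for each $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), call a block \emph{omitted} if it contains at least two sites of $U$. Let $\widehat W_v$ be $W_v$ without the factors of omitted blocks. Let $\Lambda_v$ be the product of $\Lambda_B$ over omitted $B\ni v$, so that $W_v\le\Lambda_v\widehat W_v$.

If $\xi_v$ is a weight, let $Y_v(t)=\widehat W_v(\min(t,\sigma_v))$. If $\xi_v=X_v$, let $Y_v(t)=\widehat W_v(t)$ until step $t(v)$ is performed, and $Y_v(t)=X_v/(m_v\Lambda_v)$ from then on. Put $Y=\prod_vY_v$. We have $Y(0)=1$ and $\xi_v\le m_v\Lambda_vY_v(T)$, so it suffices to show that $\EE Y(T)\le2$.

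Condition on the history before a step $t$ that is performed. For $u\in V_t$, let $b_u$ count the $v\in U$ such that $t(v)>t$, the process $Y_v$ has not been stopped, and $v$ shares with $u$ an armed block that is not omitted. The step multiplies $\prod_{t(v)>t}Y_v$ by
\[
M=\prod_{u\in V_t:\,b_u\ge1}\Big(\frac{1-X_u}{1-p_u}\Big)^{b_u}.
\]
Using $1-\sum p_u\le\prod(1-p_u)$, the conditional expectation of $M$ is
\[
\Big(1-\sum_{b_u\ge1}p_u\Big)\prod_{u}(1-p_u)^{-b_u}\le\exp\Big(2\sum_up_u\binom{b_u}2\Big).
\]
If no $z\in U\cap V_t$ has $\xi_z=X_z$, then the other $Y_v$ do not change. If two such $z$ exist, then $Y(t)=0$. If there is exactly one, then $Y_z(t)$ has conditional expectation at most $Y_z(t-1)$, and $M\le\exp(2|U|\theta)$ holds always, by \eqref{eq:jump}.

Hence $Y(t)\exp(-\sum_{s\le t}a_s)$ is a supermartingale, where
\[
a_t=2\sum_{u\in V_t}p_u\binom{b_u}2+2|U|\theta\,\mathbf 1_{U\cap V_t\ne\emptyset}
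\]
if step $t$ is performed, and $a_t=0$ otherwise.

If $v$ and $w$ are both counted by $b_u$, then $u\notin L(v,w)$, since otherwise the two blocks would coincide and be omitted. Thus the total contribution of the pair $\{v,w\}$ to $\sum_t\sum_up_u\binom{b_u}2$ is at most the value of $Q_{vw}$ just before the last step performed. By (C3), we always have $\sum_ta_t\le4|U|^2\theta=o(1)$. This proves (a). The same argument, with $B$ as the only omitted block, proves (b).
\end{proof}

\subsection{The process does not stop}

\begin{lemma}\label{lem:C2}
The failure of \textup{(C2)} is negligible. For any list $V_s$ and any stopping times $\sigma_v\le T$, the event $\sum_{v\in V_s}m_vW_v(\sigma_v)>2$ is also negligible.
\end{lemma}

\begin{proof}
Let $k=\lfloor\ell^5\rfloor$, and expand the $k$-th power of the sum in (C2). Bound each repeated factor by $\beta$ and apply Lemma~\ref{lem:product}(b). The $k$-th moment is at most $2(m(B)+k\beta)^k$. By Markov's inequality, (C2) fails for given $B$ and $t$ with probability at most $2(1-\ell^{-3}/2)^k$. There are only polynomially many choices of $B$ and $t$.

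No block contains two sites of $V_s$. So Lemma~\ref{lem:product}(a) similarly bounds the $k$-th moment of the second sum by $2(1+\varepsilon+k\beta)^k$, and Markov's inequality applies again.
\end{proof}

\begin{lemma}\label{lem:C34}
The failure of \textup{(C3)} or \textup{(C4)} is negligible.
\end{lemma}

\begin{proof}
Fix $t$, and let $k=\lfloor\ell^{5/4}\rfloor$. We first explain how to bound the expectation of a product of at most $3k$ factors, each an indicator $X_z$ or a weight $m_zW_z(t)$. For each site that occurs, keep one factor, which is an indicator if possible. Bound the remaining weights by $\beta$ and the remaining indicators by $1$, and apply Lemma~\ref{lem:product}(a). Reading the factors in order, the expectation is at most twice the product of the following \emph{charges}.
\begin{itemize}
\item The first occurrence of a site $z$ is charged $m_z\kappa(z)$, where $\kappa(z)$ is the ratio by which $\Lambda(U)$ grows when $z$ is added to the set $U$ of earlier sites.
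\item An indicator whose site has already occurred as an indicator is charged $1$.
\item Any other repeated occurrence is charged $\beta$.
\end{itemize}
By Fact~\ref{fact},
\begin{equation}\label{eq:kappa}
\kappa(z)\le\exp\Big(O\Big(\sum_L\big(1/h(L)+\ell^{-3}\big)\Big)\Big)\le e^{O(\sqrt k)}=n^{o(1)},
\end{equation}
where $L$ ranges over the distinct lines joining $z$ to earlier sites.

Below we expand a $k$-th power into products of $k$ groups of factors. We fix the previous groups, call their sites \emph{old}, and bound the total charge of all choices for the next group. If this total is always at most $A$, then the $k$-th moment is at most $2A^k$.

\textbf{Condition (C3).} If $L(u,v)$ is light, bound $\chi_t(u,v)$ by the sum of $X_x$ over sites $x\in L(u,v)\setminus\{u,v\}$, and do the same for $w$. A group then consists of the weight of $u$ and at most two indicators, at distinct sites.

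Let $g_v(u)=1$ if $L(u,v)$ contains an old site other than $v$, and $g_v(u)=1/h(u,v)$ otherwise. Define $g_w$ in the same way. Given $u$, the indicators have total charge at most $n^{o(1)}g_v(u)g_w(u)$. So old sites $u$ contribute at most $n^{-\varepsilon+o(1)}$.

For new $u$, note that $g_v\ge n^{-1/5}$ on only $O(n^{2/5})$ lines through $v$, and likewise for $w$. Hence both $g_v(u)$ and $g_w(u)$ are this large for only $O(n^{4/5})$ points $u\notin L(v,w)$. For the other points, $g_vg_w\le n^{-1/5}(g_v+g_w)$. Fact~\ref{fact} gives $\sum_u(g_v(u)+g_w(u))=O(kn)$, so
\[
\sum_{u\notin L(v,w)}m_ug_v(u)g_w(u)=O(kn^{-1/5}).
\]
Since $\varepsilon<1/5$, we obtain $\EE Q_{vw}(t)^k\le2n^{(-\varepsilon+o(1))k}$.

\textbf{Condition (C4).} Here a group is $X_x\cdot m_uW_u(t)$ with $(x,u)\in\mathcal P_v$. We discard the terms containing the indicators of three distinct collinear sites, since they vanish. Call a line \emph{special} if it has height at most $k^2$, contains an old site and misses $v$. There are $O(k^5)$ special lines. If a new site $z\in\{x,u\}$ lies on no special line, then \eqref{eq:kappa} gives
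\begin{equation}\label{eq:kappa2}
\kappa(z)\le(1+o(1))\big(1+O(1/h(z,v))\big).
\end{equation}
We divide the pairs $(x,u)$ into four cases, placing each in the first case that applies.
\begin{itemize}
\item \textbf{Case 1: some factor is charged $\beta$.} There are $O(k)$ choices for its site, and the other site lies on the line joining it to $v$. The total charge is at most $n^{-\varepsilon+o(1)}$. In the remaining cases $u$ is new.
\item \textbf{Case 2: a new site $z$ of the pair lies on a special line.} If $x$ is old, there are $O(k^6)$ such pairs, each of charge at most $n^{-1+o(1)}$. If both sites are new, each special line $L'$ contributes at most $n^{-1+o(1)}\sum_{z\in L'}1/h(z,v)\le n^{-1/2+o(1)}$, by Fact~\ref{fact}.
\item \textbf{Case 3: $x$ has already occurred as an indicator.} Each line through $v$ contains at most two such $x$. By \eqref{eq:kappa2} and Fact~\ref{fact}, the total charge is $\sum_xO(1/h(x,v))=O(\sqrt k)=o(\ell)$.
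\item \textbf{Case 4: both sites are new.} By \eqref{eq:R} and \eqref{eq:kappa2}, the total charge is at most $(1-8\varepsilon+o(1))\ell+\sum_{L\ni v}O(h(L)^{-3})$. The last sum is $O(1)$.
\end{itemize}
Thus $\EE I_v(t)^k\le2((1-7\varepsilon)\ell)^k$.

For both conditions, Markov's inequality gives failure probability $e^{-\Omega(k)}$. As $k/\log n\to\infty$, a union bound over $v,w,t$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:C1}
The failure of \textup{(C1)} is negligible.
\end{lemma}

\begin{proof}
Fix $s$, and let $Z(t)=\sum_{v\in V_s}m_vW_v(t)$, so that $Z(0)=1+\varepsilon$. Consider a step $t<s$ that is performed. For $v\in V_s$, let $E_{v,t}$ be the indicator that the chosen site shares with $v$ a block armed before the step. Let $q_{v,t}$ be its conditional expectation given the past. Put
\[
D_t=\sum_{v\in V_s}m_vW_v(t-1)E_{v,t},\qquad\bar D_t=\sum_{v\in V_s}m_vW_v(t-1)q_{v,t}.
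\]
Set all these quantities to zero if the step is not performed. By \eqref{eq:jump}, $q_{v,t}\le\theta$ and $D_t\le\theta$. The update rule gives
\begin{equation}\label{eq:growth}
W_v(t)\ge W_v(t-1)(1+q_{v,t})(1-E_{v,t}),
\end{equation}
and hence $Z(t)\ge Z(t-1)+\bar D_t-(1+\theta)D_t$.

We first bound $\sum_t\bar D_t$. Let $W_v^*=\max_tW_v(t)$. A weight is nondecreasing until it drops permanently to zero, so \eqref{eq:growth} gives $\sum_tW_v(t-1)q_{v,t}\le2W_v^*$. For $0\le j\le\log_2n$, let $\sigma_{v,j}$ be the first time that $W_v\ge2^j$, or $T$ if there is none. Then $W_v^*\le2\sum_jW_v(\sigma_{v,j})$. Applying Lemma~\ref{lem:C2} for each $j$, we get $\sum_t\bar D_t=O(\ell)$ outside a negligible event.

Next let $\lambda=\theta^{-1/2}$. Since $0\le\lambda D_t\le\sqrt\theta\le1$, we have $e^{\lambda D_t}\le1+(1+\sqrt\theta)\lambda D_t$. Therefore
\[
\exp\Big(\lambda\sum_{i\le t}\big(D_i-(1+\sqrt\theta)\bar D_i\big)\Big)
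\]
is a supermartingale. By Markov's inequality, outside a negligible event we have $\sum_{i\le t}D_i\le(1+\sqrt\theta)\sum_{i\le t}\bar D_i+\varepsilon/2$ for all $t<s$. Combining these estimates,
\[
Z(t)\ge1+\varepsilon-(1+\theta)\varepsilon/2-O(\ell\sqrt\theta)\ge1.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop}}]
By Lemmas~\ref{lem:C2}, \ref{lem:C34} and~\ref{lem:C1}, all $T$ steps are performed with probability at least $1/2$. Each outcome of this kind is a valid choice, and it has probability at most $\beta^T$ by Lemma~\ref{lem:det}. So there are at least $\beta^{-T}/2$ valid choices.
\end{proof}

\section{Constructing the lists}\label{sec:lists}

\subsection{The profile}
Let $\alpha=\pi^2/12$, and define $\psi:[0,2]\to[0,r_0]$ by
\[
\psi(u)=\begin{cases}u/2&\text{if }u\le\alpha,\\[2pt]\dfrac\alpha2+\dfrac{\log2}{2\alpha}(u^2-\alpha^2)&\text{if }u\ge\alpha.\end{cases}
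\]
Then $\psi(2)=r_0$ and $\psi'\ge1/2$. Roughly speaking, we will place the first $un$ points in the first $\psi(u)n$ columns.

\begin{lemma}\label{lem:profile}
For $0<M\le2$, we have
\[
J(M):=2\int_0^M\frac{M-u}{\psi(M)-\psi(u)}\,du\le\frac{\pi^2}3.
\]
\end{lemma}

\begin{proof}
If $M\le\alpha$, then $J(M)=4M\le4\alpha=\pi^2/3$. Otherwise write $M=\alpha z$ with $z>1$, and put $w=1+(z^2-1)\log2>z$. Splitting the integral at $\alpha$ gives
\[
\frac{J(M)}{4\alpha}=\int_0^1\frac{z-u}{w-u}\,du+\frac1{\log2}\log\frac{2z}{z+1}.
\]
The integrand is concave, so its integral is at most its value at $u=1/2$. With $b=2-1/\log2=0.557\ldots$, this yields
\[
\frac{J(M)}{4\alpha}\le1-\frac{\Phi(z)}{\log2},\qquad\text{where}\quad\Phi(z)=\log\Big(1+\frac1z\Big)-\frac{2z-1}{2z^2-b}.
\]
We have $\Phi(1)=0$, $\Phi(z)\to0$ as $z\to\infty$, and
\[
\Phi'(z)=\frac{(6b-4)z^2+2bz-b^2}{(z^2+z)(2z^2-b)^2}.
\]
The numerator is a concave quadratic whose value at $z=1$ is $8b-4-b^2>0$. So $\Phi$ first increases and then decreases on $[1,\infty)$, and therefore $\Phi\ge0$ there.
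\end{proof}

\subsection{Proof of Theorem~\ref{thm:rect}}
We may assume that $r<2$. Let $\rho=r/r_0>1$. Let $f$ be the density on $[0,r]$ of the image of Lebesgue measure on $[0,2]$ under $\rho\psi$. It is nonincreasing and at most $2/\rho$. Fix a large integer $K$, and put $x_j=\rho\psi(j/K)$ for $0\le j\le2K$. Let $f_K$ be obtained by averaging $f$ over each interval $(x_{j-1},x_j]$. The $j$-th \emph{strip} consists of the columns with index in $(nx_{j-1},nx_j]$.

Independently for each row, choose a uniformly random strip from the first $K$ and another from the last $K$. The intersections of the row with these strips are its two lists. Order the $2n$ lists by strip, breaking ties arbitrarily. Each list has size at least $n/(3K)$. Setting $\mu_u=0$ when $u$ is not a site, every point $u=(u_1,u_2)$ in a strip satisfies
\[
\EE\mu_u=f_K(u_1/n)/n+O(n^{-2}).
\]
We check that both conditions of Proposition~\ref{prop} hold with high probability, for some fixed $\delta>0$.

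\textbf{Condition (a).} A non-horizontal line has at most one point in each row. So its sum of $\mu_u$ consists of at most $n$ independent terms of size $O(1/n)$, and has mean at most $2/\rho+o(1)$. Hoeffding's inequality and a union bound give (a).

\textbf{Condition (b).} The computation of the mean follows \cite[Section 4]{Pre}. Fix a point $v=(nx,ny)$ in strip $j$. Let $R_v$ be the sum of $\mu_u\mu_w$ over unordered pairs of distinct points $u,w\ne v$ that lie in the first $j$ strips and on a common non-horizontal line through $v$. If $v$ is a site, then $R_v$ bounds the sum in (b). Define
\[
g(s)=\int_0^{x_j}f_K(u)\,\mathbf 1[0<y+s(u-x)\le1]\,du.
\]
This function is unimodal, and $g(s)\le\min(2,2/|s|)$.

Consider the line through $v$ with primitive direction $(a,b)$, where $a\ge1$. By a Riemann sum estimate, its expected sum of $\mu_u$ over the first $j$ strips is $g(b/a)/a+O(1/n)$, and the main term is $O(1/h)$ for a line of height $h$. Since rows are independent, the line contributes at most half the square of this to $\EE R_v$. The error terms sum to $\sum_{h\le2n}O(h(1/(hn)+1/n^2))=O(1)$, and the vertical line contributes $O(1)$. By unimodality and M\"obius inversion,
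\[
\sum_{b\in\mathbb Z:\,\gcd(a,b)=1}g(b/a)^2=\varphi(a)\|g\|_2^2+O(\tau(a)),
\]
where $\varphi$ is Euler's function and $\tau$ is the divisor function. As $\sum_{a\le2n}\varphi(a)/a^2=(6/\pi^2)\log n+O(1)$, we obtain
\begin{equation}\label{eq:mean}
\EE R_v\le\frac3{\pi^2}\|g\|_2^2\log n+O(1).
\end{equation}

Define $g_0$ like $g$, but with $f$ in place of $f_K$ and $x$ in place of $x_j$. For $u,u'<x$, the set of slopes $s$ for which both indicators equal $1$ has measure $1/(x-\min(u,u'))$. Writing $x=\rho\psi(M)$, Lemma~\ref{lem:profile} gives
\[
\|g_0\|_2^2=\int_0^x\!\!\int_0^x\frac{f(u)f(u')}{x-\min(u,u')}\,du\,du'=\frac{J(M)}\rho\le\frac{\pi^2}{3\rho}.
\]
Moreover, $|g(s)-g_0(s)|\le\min(\|f_K-f\|_1+1/K,\;2/|s|)$. Hence $\|g-g_0\|_2\to0$ as $K\to\infty$, uniformly in $v$. By \eqref{eq:mean}, we can fix $K$ and $\delta>0$ so that $\EE R_v\le(1-2\delta)\log n$ for all $v$ and all large $n$.

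Finally, $R_v$ does not depend on the lists in the row of $v$. Changing the lists in another row $i$ changes $R_v$ by at most
\[
\Delta_i=O(1/n)\sum_{u\text{ in row }i}1/h(u,v).
\]
Fact~\ref{fact} gives $\Delta_i=O(n^{-1/2})$ and $\sum_i\Delta_i=O(\log n)$, so $\sum_i\Delta_i^2=O(n^{-1/2}\log n)$. By the bounded differences inequality~\cite{McD}, the probability that $R_v>\EE R_v+1$ is at most $\exp(-2/\sum_i\Delta_i^2)$, which is negligible. A union bound gives (b).

Proposition~\ref{prop} now yields $n^{\Omega(n)}$ no-three-in-line sets of size $2n$, all lying in the first $\lfloor rn\rfloor$ columns. The rows give the matching upper bound. \qed

\end{document}
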